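# Support problem for $l$-adic representations via the powers of one Frobenius element

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Banaszak, Gajda and Krasoń on the support problem for $l$-adic representations of the Galois group of a number field. The proof uses one prime $l$, the cocycle relation and the Chebotarev density theorem. It needs no information on the size of Kummer extensions and no linear disjointness of fields. The same argument gives the known solutions of the problem for $K$-groups of number fields and for arbitrary abelian varieties.

## 1. Introduction

The support problem goes back to a question asked by Erdős in 1988:

> *Let $x$ and $y$ be positive integers such that $x^n-1$ and $y^n-1$ have the same prime divisors for each $n\ge 1$. Must $x$ be equal to $y$?*

Corrales-Rodrigáñez and Schoof [C-RS] showed that the answer is yes, and they also treated number fields and elliptic curves. For abelian varieties see [KP], [La], [Pi], [Ba] and [Pe]. Banaszak, Gajda and Krasoń [BGK] posed the question for representations
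$$\rho_l\colon G_F\to GL(T_l)$$
which commute with an action of the ring of integers $\mathcal O_E$ of a number field $E$. We recall their setting in sections 2 and 3. It provides reduction maps
$$r_v\colon H^1_{f,S_l}(G_F;T_l)\to H^1(g_v;T_l),\qquad v\notin S_l,$$
and an $\mathcal O_E$-module $B(F)$ with a map $P\mapsto\hat P$ to $H^1_{f,S_l}(G_F;T_l)$.

**Support Problem.** *Suppose that nontorsion elements $P,Q\in B(F)$ have the following property: for each integer $m$, the implication*
$$m\,r_v(\hat P)=0\quad\Longrightarrow\quad m\,r_v(\hat Q)=0\tag{SP}$$
*holds for all but finitely many $v\notin S_l$. Are $P$ and $Q$ linearly dependent over $\mathcal O_E$?*

### Main results

**Theorem A** [Th. 5.1]. *Let $\rho_l$ satisfy Assumptions I and II, and let $P,Q\in B(F)$ be nontorsion elements satisfying* (SP). *Then $aP+fQ=0$ for some $a\in\mathbb Z-\{0\}$ and $f\in\mathcal O_E-\{0\}$.*

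This contains the main theorem of [BGK]. Our assumptions are a part of the assumptions made there, and we require (SP) for one prime $l$ rather than for infinitely many.

The idea of the proof is as follows. Cocycles representing $\hat P$ and $\hat Q$ define two affine actions of $G_F$ on $T_l$. A reduction vanishes exactly when Frobenius has a fixed point in the corresponding action. After multiplying $P$ and $Q$ by an integer, one Frobenius element $\tau$ has a fixed point in the first action. If $\nu\in G_F$ is trivial in the first action, then all the elements $\nu\tau^k$ fix that same point. By (SP) and the Chebotarev theorem they have fixed points in the second action too. Letting $\tau^k\to1$, we find that $\nu$ has a fixed point in the second action. But there $\nu$ is a translation, so it is trivial. The rest is linear algebra.

The plan of comparing the kernels of two Kummer maps comes from [C-RS]. The passage from kernels to a linear relation (Proposition 4.3) is standard in Kummer theory, cf. [R]. It combines Lemma 5 of [La] with the lemma of Sah [Sa]. The description of reductions by the affine action, and its continuity, are found in [Pi], [JR] and [LP]. The closest of these is the work of Pink [Pi], who also modifies Galois elements by elements of $\ker\rho_l$. We reprove all that we need from these sources.

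The simplification lies in the choice of the elements $\nu\tau^k$ (Proposition 4.2). They satisfy the condition on $P$ automatically, whereas earlier proofs have to construct suitable Frobenius elements.

- The proof in [BGK] builds intermediate Jacobians in order to divide points. It then establishes the surjectivity of Kummer maps and a disjointness lemma, and compares conjugacy classes in a semidirect product, for infinitely many $l$.
- The shortest published proof known to us is Larsen's [La], for abelian varieties. It selects a large $l$ by means of Serre's uniform bound on the index of homotheties and a mod $l$ form of Faltings' theorem. It then uses Goursat's lemma to combine a Kummer element with a homothety modulo $l^2$.
- The papers [Pi], [Ba] and [Pe] rely on theorems which prescribe the orders of reductions of independent points. These rest on the openness of the image of the Kummer map.

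None of these steps is needed below. Moreover, [La] and [Ba] use nontrivial homotheties congruent to $1$ modulo $l$, which are not among the hypotheses of Theorem A. For abelian varieties it is known that one prime $l$ suffices [Pe]. Perucca reports that this also follows from an unpublished note of Wittenberg, based on a manuscript of Larsen and Schoof. We have not seen these two texts, and our comparison does not cover them.

In section 6 we obtain two known theorems from the same argument. The first is due to the authors of [BGK]. The second is due to Larsen, and it includes the cases of abelian varieties treated in [BGK].

**Theorem B** [Cor. 6.2]. *Let $n\ge1$ and let $P,Q\in K_{2n+1}(F)$ be nontorsion. If for almost all $v$ the order of $Q$ in $K_{2n+1}(k_v)$ divides that of $P$, then $P$ and $Q$ are linearly dependent over $\mathbb Z$.*

**Theorem C** [Cor. 6.3]. *Let $A/F$ be an abelian variety and let $P,Q\in A(F)$. If for almost all $v$ the order of $Q$ modulo $v$ divides that of $P$, then $bQ=\alpha P$ for some integer $b\ge1$ and some $\alpha\in\operatorname{End}_F(A)$.*

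### Notation

- $F$ is a number field with absolute Galois group $G_F$.
- $v$ is a finite prime of $F$, with residue field $k_v$ and inertia group $I_v$.
- $g_v$ is the absolute Galois group of $k_v$, with arithmetic Frobenius $Fr_v$.
- $l$ is a fixed prime number, $T_l\ne0$ is a finitely generated free $\mathbb Z_l$-module, and $V_l=T_l\otimes_{\mathbb Z_l}\mathbb Q_l$.
- $\rho_l\colon G_F\to GL(T_l)$ is continuous, and unramified outside a finite set $S_l$ containing the primes over $l$. We often write $\sigma$ for $\rho_l(\sigma)$.
- $N$ is the kernel of $\rho_l$.

Cocycles are continuous and satisfy $x(\sigma\sigma')=x(\sigma)+\sigma x(\sigma')$. The class of $x$ is written $[x]$. Unmarked tensor products are over $\mathbb Z$.

## 2. Reduction maps and fixed points

**Definition 2.1.** The group $H^1_{f,S_l}(G_F;T_l)$ consists of the classes in $H^1(G_F;T_l)$ which vanish in $H^1(I_v;V_l)=\operatorname{Hom}_{cts}(I_v,V_l)$ for all $v\notin S_l$.

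A cocycle $x$ representing such a class is zero on $I_v$. Its restriction to the decomposition group therefore factors through $g_v$, and $r_v[x]$ is the class of the resulting cocycle on $g_v$.

We call $\sigma\in G_F$ a *Frobenius element at $v$* if it lies in a decomposition group over $v$ and induces $Fr_v$. A cocycle on $g_v$ is determined by its value at $Fr_v$. Hence, for such a $\sigma$,
$$r_v[x]=0\quad\Longleftrightarrow\quad x(\sigma)\in(\sigma-1)T_l.\tag{2.2}$$
The right side says that $\sigma$ has a fixed point in the affine action $t\mapsto\sigma t+x(\sigma)$ of $G_F$ on $T_l$. It is invariant under conjugation of $\sigma$, so the choice of the decomposition group does not matter.

We use the Chebotarev density theorem in the following form: *the Frobenius elements at the primes outside any finite set are dense in $G_F$.*

**Lemma 2.3.** *Let $[p],[q]\in H^1_{f,S_l}(G_F;T_l)$, and suppose that $r_v[p]=0$ implies $r_v[q]=0$ for almost all $v$. If $\sigma\in G_F$ and $\sigma-1$ is invertible on $V_l$, then*
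$$p(\sigma)\in(\sigma-1)T_l\quad\Longrightarrow\quad q(\sigma)\in(\sigma-1)T_l.$$

*Proof.* The subgroup $\Lambda=(\sigma-1)T_l$ is open in $T_l$. For $\sigma'$ close to $\sigma$, the operator $(\sigma-1)^{-1}(\sigma'-1)$ is close to the identity, so it belongs to $GL(T_l)$. Thus all $\sigma'$ in a neighbourhood of $\sigma$ satisfy
$$(\sigma'-1)T_l=\Lambda,\qquad p(\sigma')\equiv p(\sigma),\qquad q(\sigma')\equiv q(\sigma)\pmod\Lambda.$$
Choose for $\sigma'$ a Frobenius element at a prime $v\notin S_l$ where the hypothesis holds, and apply (2.2). $\square$

The first of the two assumptions of [BGK] is the following.

**Assumption I.** *If $L/F$ is finite and $w$ is a prime of $L$ not lying over $S_l$, then $Fr_w$ fixes no nonzero element of $T_l$.*

## 3. The class of $l$-adic representations

Let $E$ be a number field of degree $e$ in which $l$ splits completely. Suppose that $T_l$ is free of rank $h$ over $\mathcal O_E\otimes\mathbb Z_l\cong\mathbb Z_l^e$, and that $G_F$ acts linearly over this ring. Then
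$$T_l=T^{(1)}\oplus\dots\oplus T^{(e)},$$
where each $T^{(i)}$ is $G_F$-stable and free of rank $h$ over $\mathbb Z_l$. Put $M_i=T^{(i)}/lT^{(i)}$. This is the module denoted by $A_l[\lambda_i]$ in [BGK]. Let $G_l$ be the image of $G_F$ in $\prod_iGL(M_i)$.

**Assumption II.**

1. *If $h>1$, then $G_l$ contains a product $H_1\times\dots\times H_e$ of subgroups $H_i\subset GL(M_i)$. Each $H_i$ acts irreducibly on $M_i$, has only scalars in its centralizer in $GL(M_i)$, and contains a scalar different from $1$.*
2. *If $h=1$, then for each $i$ some element of $G_l$ acts trivially on $M_i$ and nontrivially on every $M_j$ with $j\ne i$.*

These conditions are contained in parts (1)(i), (ii), (v), (vi) and (2)(i) of Assumption II of [BGK]. We do not need the other parts, nor the condition that $F$ contain the Hilbert class field of $E$.

**Definition 3.1.** By $B(F)$ we denote an $\mathcal O_E$-module with an $\mathcal O_E$-linear map
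$$B(F)\to H^1_{f,S_l}(G_F;T_l),\qquad P\mapsto\hat P,$$
whose $\mathbb Z_l$-linear extension to $B(F)\otimes\mathbb Z_l$ is injective.

Every Mordell–Weil $\mathcal O_E$-module in the sense of [BGK, Def. 3.2] gives such a $B(F)$, under either alternative of that definition.

Assumptions I and II enter the proof only through the next lemma.

**Lemma 3.2.** *Assumptions I and II imply the following properties.*

- (a) *There is $\tau\in G_F$ such that $\tau^k-1$ is invertible on $V_l$ for all $k\ge1$.*
- (b) *$V_l$ is semisimple, and $\operatorname{End}_{G_F}(V_l)=\mathcal O_E\otimes\mathbb Q_l$.*
- (c) *There is $z\in G_F$ such that $\rho_l(z)$ is central in $\rho_l(G_F)$ and $z-1$ is invertible on $V_l$.*

*Proof.* (a) Let $\tau$ be a Frobenius element at any $v\notin S_l$. Apply Assumption I to an extension of $F$ which has a prime of residue degree $k$ over $v$.

(b) The modules $M_i$ are simple, and $\dim\operatorname{Hom}_{G_F}(M_i,M_j)=\delta_{ij}$. For $h=1$ this is immediate from Assumption II. For $h>1$, the factor $H_i$ acts nontrivially on $M_i$ and trivially on the other $M_j$, so these modules are pairwise nonisomorphic. A nonzero endomorphism of $M_i$ is invertible by Schur's lemma, and hence scalar.

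If $U$ is a subrepresentation of $T^{(i)}[1/l]$, then the image of $U\cap T^{(i)}$ in $M_i$ is a submodule of dimension $\dim U$. Hence $T^{(i)}[1/l]$ is simple. Also $\operatorname{Hom}_{G_F}(T^{(i)},T^{(j)})/l$ embeds in $\operatorname{Hom}_{G_F}(M_i,M_j)$. So $\operatorname{End}_{G_F}(V_l)$ has dimension at most $e$, and it equals $\mathcal O_E\otimes\mathbb Q_l$.

(c) If $h=1$, the group $\rho_l(G_F)$ is abelian and we take $z=\tau$. If $h>1$, choose $\sigma\in G_F$ acting on each $M_i$ as a scalar $a_i\ne1$. Let $\omega$ act on $T^{(i)}$ as the Teichmüller lift of $a_i$. Then $\omega$ commutes with $\rho_l(G_F)$, the operator $\omega-1$ is invertible, and $\rho_l(\sigma)=\omega u$ with $u\equiv1\pmod l$. Therefore
$$\rho_l(\sigma)^{l^j}=\omega u^{l^j}\longrightarrow\omega\qquad(j\to\infty).$$
Since $\rho_l(G_F)$ is compact, $\omega=\rho_l(z)$ for some $z\in G_F$. $\square$

## 4. Key Propositions

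For any cocycle $x$, any $\nu\in N$ and any $\sigma\in G_F$, the cocycle relation gives
$$x(\nu\sigma)=x(\nu)+x(\sigma),\qquad x(\sigma\nu\sigma^{-1})=\sigma x(\nu).\tag{4.1}$$
In this section $p,q\colon G_F\to T_l$ are cocycles whose classes $\hat P,\hat Q$ lie in $H^1_{f,S_l}(G_F;T_l)$.

**Proposition 4.2.** *Assume property* (a) *and condition* (SP). *If $\nu\in N$ and $p(\nu)=0$, then $q(\nu)=0$.*

*Proof.* Let $m$ be the order of the finite group $T_l/(\tau-1)T_l$. As $T_l$ is torsion free, we may replace $p,q$ by $mp,mq$. Then $p(\tau)=(\tau-1)t$ for some $t\in T_l$, and the hypothesis of Lemma 2.3 holds by (SP).

Let $k\ge1$. The element $\nu\tau^k$ acts on $T_l$ as $\tau^k$, and
$$p(\nu\tau^k)=p(\tau^k)=(1+\tau+\dots+\tau^{k-1})\,p(\tau)=(\tau^k-1)t.$$
By (a) we can apply Lemma 2.3 to $\sigma=\nu\tau^k$. We obtain
$$q(\nu)+q(\tau^k)\in(\tau^k-1)T_l.$$
Take $k=j!$ and let $j\to\infty$. Then $\tau^k\to1$ in the profinite group $G_F$. Hence $q(\tau^k)\to0$, and $\tau^k-1\to0$ in $\operatorname{End}(T_l)$. It follows that $q(\nu)=0$. $\square$

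**Proposition 4.3.** *Assume that $V_l$ is semisimple and that property* (c) *holds. If $p(\nu)=0$ implies $q(\nu)=0$ for all $\nu\in N$, then $\hat Q=\phi\hat P$ in $H^1(G_F;V_l)$ for some $\phi\in\operatorname{End}_{G_F}(V_l)$.*

*Proof.* By (4.1), $p(N)$ is a $G_F$-stable subgroup of $T_l$. It is compact, so it is a $\mathbb Z_l$-submodule. The rule $p(\nu)\mapsto q(\nu)$ gives a well defined, additive, $G_F$-equivariant map $p(N)\to T_l$. This map sends $l^jp(N)$ into $l^jT_l$ for all $j$, so it is $\mathbb Z_l$-linear. Extend it linearly to the $\mathbb Q_l$-span of $p(N)$, and by zero on a $G_F$-stable complement. We get $\phi\in\operatorname{End}_{G_F}(V_l)$ such that the cocycle $x=q-\phi p$ vanishes on $N$.

By (4.1), $x(\sigma)$ depends only on $\rho_l(\sigma)$. Hence $x(z\sigma)=x(\sigma z)$, that is, $(z-1)x(\sigma)=(\sigma-1)x(z)$. Thus
$$x(\sigma)=(\sigma-1)(z-1)^{-1}x(z)\qquad\text{for all }\sigma\in G_F,$$
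and $x$ is a coboundary. $\square$

## 5. Solution of the support problem for $l$-adic representations

**Theorem 5.1.** *Let $\rho_l$ satisfy Assumptions I and II, and let $B(F)$ be as in Definition 3.1. If nontorsion elements $P,Q\in B(F)$ satisfy* (SP), *then $aP+fQ=0$ in $B(F)$ for some $a\in\mathbb Z-\{0\}$ and $f\in\mathcal O_E-\{0\}$.*

It remains to pass from $l$-adic to rational coefficients. We do this for an arbitrary ring of operators, for use in section 6.

**Lemma 5.2.** *Let a ring $\mathcal O$ act on $T_l$ by $G_F$-endomorphisms, and suppose that* (a), (b), (c) *hold with $\mathcal O$ in place of $\mathcal O_E$. Let $B$ be an $\mathcal O$-module with an $\mathcal O$-linear map $P\mapsto\hat P$ to $H^1_{f,S_l}(G_F;T_l)$, whose extension to $B\otimes\mathbb Z_l$ has torsion kernel. If $P,Q\in B$ satisfy* (SP), *then $bQ=\alpha P$ for some integer $b\ge1$ and some $\alpha\in\mathcal O$.*

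*Proof.* By Propositions 4.2 and 4.3 and property (b), we have $\hat Q=\phi\hat P$ in $H^1(G_F;V_l)$ for some $\phi=\sum_i\alpha_i\otimes c_i\in\mathcal O\otimes\mathbb Q_l$.

A $T_l$-valued cocycle which is a coboundary in $V_l$ becomes a coboundary in $T_l$ after multiplication by a power of $l$. So the map $B\otimes\mathbb Q_l\to H^1(G_F;V_l)$ is injective, and
$$Q\otimes1=\sum_i\alpha_iP\otimes c_i\qquad\text{in }B\otimes\mathbb Q_l.$$
Apply to the second factor a $\mathbb Q$-linear map $\mathbb Q_l\to\mathbb Q$ which sends $1$ to $1$. We get a relation of the same form in $B\otimes\mathbb Q$, with rational $c_i$. Multiplying it by a suitable positive integer clears denominators and kills torsion, which proves the claim. $\square$

*Proof of Theorem 5.1.* Lemmas 3.2 and 5.2 give $bQ=\alpha P$ with $b\ge1$ and $\alpha\in\mathcal O_E$. Since $Q$ is nontorsion, $\alpha\ne0$. Choose $\beta\in\mathcal O_E$ such that $a=\beta\alpha$ is a nonzero rational integer, and put $f=-b\beta$. Then $f\neq0$ and $aP+fQ=0$. $\square$

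*Remark 5.3.* Condition (SP) was used for a single integer $m$, namely the order of $T_l/(\tau-1)T_l$.

## 6. Applications

In this section $l$ is any odd prime. In each example, reduction at $v\notin S_l$ takes values in a finite abelian group whose $l$-primary part is $H^1(g_v;T_l)$, compatibly with the map $P\mapsto\hat P$. If the order of the reduction of $Q$ divides that of $P$ for almost all $v$, the same is true of their $l$-primary components, and (SP) follows. Properties (a), (b), (c) can be checked directly, so we apply Lemma 5.2 and do not need Assumption II.

### The multiplicative group

Take $T_l=\mathbb Z_l(1)$ and $\mathcal O=\mathbb Z$. Property (b) is trivial. Properties (a) and (c) hold for any $\tau=z$ whose image in $\mathbb Z_l^\times$ has infinite order. Let $B=\mathcal O_{F,S}^\times$ be the group of $S$-units for a finite set of primes $S\subset S_l$. The Kummer map embeds $B\otimes\mathbb Z_l$ in $H^1_{f,S_l}(G_F;T_l)$ and identifies $k_v^\times\otimes\mathbb Z_l$ with $H^1(g_v;T_l)$. Lemma 5.2 gives the following result, cf. [C-RS].

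**Corollary 6.1.** *Let $P,Q\in\mathcal O_{F,S}^\times$ be nontorsion. If for almost all $v$ the order of $Q$ in $k_v^\times$ divides that of $P$, then $P^a=Q^b$ for some nonzero integers $a,b$.*

### Odd $K$-groups of number fields

Let $n\ge1$. Take $T_l=\mathbb Z_l(n+1)$, $\mathcal O=\mathbb Z$ and $B=K_{2n+1}(F)$. Properties (a), (b), (c) hold as above. By [DF] and [So] there are maps
$$K_{2n+1}(F)\otimes\mathbb Z_l\to H^1_{f,S_l}(G_F;T_l),\qquad K_{2n+1}(k_v)\otimes\mathbb Z_l\to H^1(g_v;T_l),$$
which commute with reduction. The first has finite kernel, and the second is an isomorphism. So Lemma 5.2 applies.

**Corollary 6.2.** *Let $P,Q\in K_{2n+1}(F)$ be nontorsion. If for almost all $v$ the order of $Q$ in $K_{2n+1}(k_v)$ divides that of $P$, then $aP=bQ$ for some nonzero integers $a,b$.*

### Abelian varieties

Let $A/F$ be a nonzero abelian variety. Take $T_l=T_l(A)$, $\mathcal O=\operatorname{End}_F(A)$ and $B=A(F)$, and let $S_l$ contain the primes of bad reduction. By Faltings [Fa], $V_l$ is semisimple and $\operatorname{End}_{G_F}(V_l)=\mathcal O\otimes\mathbb Q_l$, which is (b). By Bogomolov [Bo], $\rho_l(G_F)$ contains an open subgroup of the homotheties $\mathbb Z_l^\times$. Any $\tau=z$ acting as a homothety of infinite order satisfies (a) and (c).

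The Kummer map embeds $A(F)\otimes\mathbb Z_l$ in $H^1_{f,S_l}(G_F;T_l)$. For the reduction $A_v$ at $v\notin S_l$, it identifies $A_v(k_v)\otimes\mathbb Z_l$ with $H^1(g_v;T_l)$. Lemma 5.2 now gives Larsen's theorem.

**Corollary 6.3.** *Let $P,Q\in A(F)$. If for almost all $v$ the order of $Q$ in $A_v(k_v)$ divides that of $P$, then $bQ=\alpha P$ for some integer $b\ge1$ and some $\alpha\in\operatorname{End}_F(A)$.*

Suppose in addition that $\operatorname{End}_F(A)\otimes\mathbb Q$ is a field and that $Q$ is nontorsion. As in the proof of Theorem 5.1, we then get $aP+fQ=0$ with $a\in\mathbb Z-\{0\}$ and $f\in\operatorname{End}_F(A)-\{0\}$. This covers [BGK, Cor. 6.11].
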